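\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\bV}{\overline V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the Torelli problem for nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The generic Torelli problem asks whether a very general member of a family of varieties is determined by its Hodge structure. For smooth hypersurfaces of degree $d\ge3$ in $\pp^n$, $n\ge3$, Carlson and Griffiths \cite{cg} identified the differential of the period map with multiplication in the Jacobian ring. Donagi \cite{do} and Cox and Green \cite{cog} recovered the hypersurface from this multiplication, except for cubic surfaces and two infinite series:
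\begin{equation}\label{e:series}
d\mid n+1,\qquad\text{and}\qquad d=4,\quad n\equiv1\pmod 4.
\end{equation}
The first series contains all Calabi--Yau hypersurfaces. Voisin \cite{v} used higher derivatives of the period map to settle both series up to finitely many cases.

The next case is that of hypersurfaces with one node, which form the discriminant divisor. The relevant Hodge structure is then the primitive intersection cohomology in the middle degree. Kim and Tenie \cite[Theorem~1.2]{kt} extended Donagi's method to this setting. They proved the generic Torelli theorem for one-nodal hypersurfaces outside four small pairs $(n,d)$ and the two series (\ref{e:series}), which they left open.

In this paper we remove both series, up to finitely many pairs. Thus \emph{the generic Torelli theorem for one-nodal hypersurfaces holds for all but finitely many $(n,d)$}, and in particular for one-nodal Calabi--Yau hypersurfaces of every sufficiently large dimension (Theorem~\ref{t:main}). Our method does not reconstruct the equation from the Jacobian ring. We prove that, in Hodge level at least four, the variation of Hodge structure along the discriminant determines the variation of the nearby smooth hypersurfaces. Hence the nodal Torelli theorem holds for each such pair $(n,d)$ for which the smooth one does. We do not settle every pair. Five pairs in (\ref{e:series}), among them the quintic threefold, have level less than four, and we inherit the finitely many exceptions of \cite{v}.

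The paper is arranged as follows. Section~\ref{s:jac} deals with the Jacobian ring of a one-nodal hypersurface. We prove a symmetrizer lemma, and we determine the operators that commute with multiplication by the forms vanishing at the node.

In Section~\ref{s:per} we study the periods over the cycles orthogonal to the vanishing cycle. They are holomorphic across the discriminant and define a flag whose graded pieces are those of the Jacobian ring. We compare this flag with the Hodge filtration on intersection cohomology. For odd-dimensional hypersurfaces the flag contains an additional extension class, and Section~\ref{s:ext} shows that the pure variation determines this class.

Section~\ref{s:prop} contains the main argument. If two such flags agree along the discriminant, we show that they agree to all orders in the transversal direction. Griffiths transversality improves the order of contact as one moves toward the smallest step of the flag, and the polarization carries the improvement back to the middle.

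In Section~\ref{s:tor} we recover the rational structure and deduce the Torelli theorems.

\section{The Jacobian ring of a nodal hypersurface}\label{s:jac}

Here we fix notation and prove the algebraic statements needed later. They all rest on the fact that the partial derivatives of a one-nodal form behave like a regular sequence in low degrees.

Let $S=\C[x_0,\dots,x_n]$, with maximal ideal $\m=(x_0,\dots,x_n)$, and let $d\ge3$. For $f\in S_d$ put $f_i=\partial f/\partial x_i$, $J=(f_0,\dots,f_n)$ and $R=S/J$. Define integers $\sigma,q_0,m,\ell$ by
$$\sigma=(n+1)(d-2),\qquad m=(q_0+1)d-n-1,\quad 0\le m<d,\qquad \ell=n-1-2q_0,$$
so that $\sigma=2m+\ell d$. Set
$$E_i=R_{m+id},\qquad 0\le i\le \ell.$$
If $f$ defines a smooth hypersurface, then $E_0,\dots,E_\ell$ are the nonzero Hodge components of its primitive cohomology \cite{g}. We call $\ell$ the \emph{level} of $(n,d)$. \emph{Until Theorem~\ref{t:main} we assume that $\ell\ge4$.}

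In this section the only singularity of $\{f=0\}$ is an ordinary double point $p$. We choose coordinates such that $p=(1,0,\dots,0)$ and the hyperplane section $x_0=0$ is smooth. Let $I=(x_1,\dots,x_n)$, and let $E_i^\circ=(I/J)_{m+id}$ be the kernel of evaluation at $p$ on $E_i$. The Hessian at $p$ is nondegenerate, so $I_j=(I^2+J)_j$ for $j\ge d-1$. Therefore
\begin{equation}\label{e:gen}
I_d\cdot E_i=E_{i+1}^\circ\quad(i\ge0),\qquad I_d\cdot E_i^\circ=E_{i+1}^\circ\quad(i\ge1).
\end{equation}

\begin{lem}\label{l:kos}
Let $\mathcal K$ be the Koszul complex of $f_0,\dots,f_n$.

{\rm(i)} $H_i(\mathcal K)=0$ for $i\ge2$, and $H_1(\mathcal K)$ vanishes in degrees $\le\sigma$. In particular, $\dim R_j$ is the same as for a smooth hypersurface when $j\le\sigma$.

{\rm(ii)} Let $\xi=\sum a_i\,\partial/\partial x_i$, with $a_i\in S_{j+1}$, satisfy $\xi(f)=0$. If $a_0(p)=0$, then $\xi$ is a Koszul relation. In any case,
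$$(\dv\xi)(p)=\bigl(j+n+1-nd/2\bigr)\,a_0(p).$$
\end{lem}

\begin{proof}
The forms $f_1,\dots,f_n$ have no common zero on $x_0=0$. They cut out a finite complete intersection $\Gamma\subset\pp^n$, which contains $p$ as a reduced point. The form $f_0$ vanishes at no other point of $\Gamma$. So $H_i(\mathcal K)=0$ for $i\ge2$, and $\xi\mapsto a_0$ identifies $H_1(\mathcal K)$ with the annihilator of $f_0$ in the coordinate ring of $\Gamma$, up to a shift of degree by $d-1$. An element of this annihilator vanishes on the scheme $\Gamma\setminus\{p\}$, and it is zero if it also vanishes at $p$. By the Cayley--Bacharach theorem \cite{egh}, this is automatic in degrees $\le n(d-1)-n-1=\sigma-d+1$. We have proved (i) and the first part of (ii).

On $x_0\ne0$ write $\xi=c\sum x_i\,\partial/\partial x_i+\xi'$, where $c=a_0/x_0$. The first summand has divergence $(j+n+1)c$. The field $\xi'$ is tangent to $x_0=1$ and satisfies $\xi'(f)=-dcf$. Comparing linear terms at $p$ gives $\xi'(p)=0$. Comparing quadratic terms shows that the linear part of $\xi'$ multiplies the Hessian form by $-dc(p)$. Hence its trace is $-nd\,c(p)/2$.
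\end{proof}

\begin{lem}\label{l:depth}
{\rm(i)} If $w\in R_j$, $j+d<\sigma$ and $I_d\,w=0$, then $w=0$.

{\rm(ii)} Let $\mathfrak a$ be the ideal generated by $I_d$, or the ideal $\m^m$. If $j+2d\le\sigma$, every $S$-linear map $\mathfrak a\to R$ of degree $j$ is multiplication by an element of $R_j$.
\end{lem}

\begin{proof}
Let $M$ be $S/\m$ or $S/I$, of codimension $c=n+1$ or $c=n$. By Lemma~\ref{l:kos}(i), there is an exact sequence
$$\Ext^i(M,\mathcal K)\longrightarrow\Ext^i(M,R)\longrightarrow\Ext^{i+2}(M,H_1(\mathcal K)).$$
The resolution of $M$ is linear, so the last term vanishes in degrees $\le\sigma-i-2$. We have $\mathbf R\Hom(M,\mathcal K)=\mathcal K\otimes M(c)[-c]$, and this complex has zero differential because $JM=0$. So the first term vanishes in degrees $<(c-i)(d-1)-c$. We obtain
\begin{align*}
\Hom(S/\m,R)_j&=0\quad(j\le\sigma-2),& \Ext^1(S/\m,R)_j&=0\quad(j\le\sigma-d),\\
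\Hom(S/I,R)_j&=0\quad(j\le\sigma-d+1),& \Ext^1(S/I,R)_j&=0\quad(j\le\sigma-2d+2).
\end{align*}
In (i) we have $S_{d-1}I_1w=0$. The left column gives first $I_1w=0$ and then $w=0$. In (ii), the module $S/\mathfrak a$ has a finite filtration whose quotients are among $S/I$ and $(S/\m)(-i)$, $0\le i<d$. The right column gives $\Ext^1(S/\mathfrak a,R)_j=0$.
\end{proof}

The next statement is a version of the symmetrizer lemma of Donagi and Green \cite{dg}. Nodal versions also appear in \cite[Section~4]{kt}; we prove the one that we use.

\begin{pr}\label{p:sym}
Let $j$ be an integer, possibly negative, with $j+2d+1<\sigma$. If a linear map $\phi:I_d\to R_{j+d}$ satisfies $v\phi(v')=v'\phi(v)$ for all $v,v'\in I_d$, then $\phi$ is multiplication by a unique element of $R_j$.
\end{pr}

\begin{proof}
Take a relation $\sum l_\alpha v_\alpha=0$ with $l_\alpha\in S_1$ and $v_\alpha\in I_d$, and put $w=\sum l_\alpha\phi(v_\alpha)$. For $v\in I_d$ we get $vw=\sum l_\alpha v_\alpha\phi(v)=0$. So $w=0$ by Lemma~\ref{l:depth}(i). The syzygies of the ideal generated by $I_d$ are generated by linear ones. Hence $\phi$ extends to an $S$-linear map on this ideal, and Lemma~\ref{l:depth} gives existence and uniqueness.
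\end{proof}

For smooth hypersurfaces, a computation of the following kind underlies the maximality theorem of Carlson and Donagi \cite{cd}. Our operators are only required to commute with $I_d$.

\begin{pr}\label{p:com}
Let $1\le r\le\ell-2$. Suppose that linear maps $\eta_i:E_i\to E_{i+1}$, $0\le i<r$, and $\eta_r:E_r^\circ\to E_{r+1}$ satisfy
$$\eta_{i+1}(va)=v\,\eta_i(a)\qquad(v\in I_d,\ a\in E_i,\ 0\le i<r).$$
Then there is a unique $g\in R_d$ such that $\eta_i$ is multiplication by $g$ for all $i<r$.
\end{pr}

\begin{proof}
Take a relation $\sum l_\alpha a_\alpha=0$ with $l_\alpha\in S_1$ and $a_\alpha\in S_m$, and put $w=\sum l_\alpha\eta_0(a_\alpha)$. For $v\in I_{d-1}$ we get $vw=\eta_1(\sum vl_\alpha a_\alpha)=0$. Since $m+2d+1<\sigma$, Lemma~\ref{l:depth}(i) gives $w=0$. Thus $\eta_0$ defines an $S$-linear map $\m^m\to R$ of degree $d$. By Lemma~\ref{l:depth}, it is multiplication by a unique $g\in R_d$.

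Subtracting $g$ from all $\eta_i$, we may assume that $\eta_0=0$. Suppose that $\eta_{i-1}=0$, where $1\le i<r$. By (\ref{e:gen}), $\eta_i$ vanishes on $E_i^\circ$, and then $\eta_{i+1}$ vanishes on $E_{i+1}^\circ$. So $v\eta_i(a)=\eta_{i+1}(va)=0$ for all $v\in I_d$ and $a\in E_i$. As $i+2<\ell$, Lemma~\ref{l:depth}(i) gives $\eta_i=0$.
\end{proof}

\section{Periods near the discriminant}\label{s:per}

In this section we construct a holomorphic flag near a one-nodal hypersurface and relate it to the Hodge filtration.

Let $f$ be one-nodal. Take a small ball $B$ around $f$ in an affine subspace of $S_d$ whose direction is complementary to $J_d$. We call $B$ a \emph{slice}, and we shrink it freely. For $b\in B$, write $f_b$ for the form and $X_b$ for the hypersurface. The spaces $E_i$ form vector bundles on $B$, and the tangent space to $B$ is $R_d$.

Let $t(b)$ be the value of $f_b(1,x_1,\dots,x_n)$ at its critical point $p_b$ near $p$. The singular members of $B$ are one-nodal, and they form the smooth divisor $Z=\{t=0\}$. At a point of $Z$, the tangent space to $Z$ is $(I/J)_d$, where $I$ is the ideal of $p_b$.

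Let $V$ be the primitive cohomology, with complex coefficients, of a smooth member. It carries the intersection form $\langle\,,\rangle$ and contains the vanishing class $\delta\ne0$. We index the Hodge filtration increasingly, by $F_i=F^{n-1-q_0-i}$. Then $F_i/F_{i-1}=E_i$ and $F_i^\perp=F_{\ell-1-i}$. The local monodromy acts trivially on
$$\bV=V/\C\delta.$$
Let $H\subset\bV$ be the image of $\delta^\perp$. The limit Hodge filtration \cite{s} induces on $H$ a polarized variation of Hodge structure over $Z$. It is the variation of $IH^{n-1}_{\rm prim}(X_b)$ (see \cite[Section~1]{kt}), and we denote its filtration by $F_iH$.

For $g\in S_{m+id}$, $q=q_0+i$ and $b\notin Z$, put
$$\omega_g=q!\,\Res\frac{g\,\Omega}{f_b^{q+1}}\in F_i,$$
where $\Omega$ is the contraction of $dx_0\wedge\dots\wedge dx_n$ with the Euler field. The derivative of $\omega_g$ in a direction $v$ tangent to $B$ is $-\omega_{vg}$.

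For every $b$, duality gives $H_n(\pp^n\setminus X_b)=H^{n-1}(X_b)/H^{n-1}(\pp^n)$. For $b\in Z$, the specialization map identifies this space with $\delta^\perp$, whose dual is $\bV$. A compact cycle in $\pp^n\setminus X_b$ also avoids the nearby hypersurfaces. Therefore the image $\bar\omega_g$ of $\omega_g$ in $\bV$ is holomorphic on all of $B$. Its value at $b\in Z$ is the class of $q!\,g\Omega/f_b^{q+1}$ in $H^n(\pp^n\setminus X_b)=\bV$.

\begin{defn}
Let $P_i(b)\subset\bV$ be the span of the $\bar\omega_g(b)$ with $g\in S_{m+jd}$, $j\le i$. Put $P_{-1}=0$.
\end{defn}

Away from $Z$, the space $P_i$ is the image of $F_i$. On $Z$ it is the filtration by the order of the pole. The next proof is the one-node case of the analysis of that filtration by Dimca and Saito \cite{ds}.

\begin{pr}\label{p:flag}
For $i\le\ell-1$ the $P_i$ are holomorphic subbundles of $\bV\otimes\mathcal O_B$, and $P_i/P_{i-1}=E_i$. The derivative in a direction $v\in R_d$ maps $P_{i-1}$ to $P_i$, and it induces multiplication by $-v$ on the graded pieces.
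\end{pr}

\begin{proof}
Fix $b\in Z$ and write $f$ for $f_b$. The complement of $X_b$ is affine, so its cohomology is computed by algebraic forms. Hence the linear relations among the $\bar\omega_g(b)$ are spanned by the expressions $\xi(f)-\dv\xi$, where $\xi$ is a homogeneous polynomial vector field. (The multiples of the Euler field account for cancelling a factor $f$.) In particular, $E_i$ maps onto $P_i/P_{i-1}$.

To prove injectivity, suppose that
$$g_0+\dots+g_i=\sum_{j\le e}\bigl(\xi_j(f)-\dv\xi_j\bigr),\qquad g_j,\ \xi_j(f)\in S_{m+jd},$$
with $e\ge i$ as small as possible. If $e>i$, then $\xi_e(f)=0$. Assume first that $\xi_e=\sum c_{\alpha\beta}f_\beta\,\partial/\partial x_\alpha$ with $c_{\alpha\beta}$ skew. Then $\dv\xi_e=\xi'(f)$ for the divergence-free field $\xi'=\sum(\partial c_{\alpha\beta}/\partial x_\alpha)\,\partial/\partial x_\beta$, and we can lower $e$.

So $\xi_e$ is not a Koszul relation. By Lemma~\ref{l:kos}, $e\ge\ell+1$, and $(\dv\xi_e)(p)$ is a nonzero multiple of $e-(\ell+1)/2$. But $e-1>i$, so that $\dv\xi_e=\xi_{e-1}(f)$ vanishes at $p$. This contradiction shows that $e=i$ and $g_i\in J$.

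Thus $\dim P_i=\sum_{j\le i}\dim E_j$ on $Z$. Away from $Z$ the dimension is at most this number, so it is constant near $Z$. The last assertion follows from the formula for the derivative of $\omega_g$.
\end{proof}

By Lemma~\ref{l:depth}(i), no nonzero $v\in R_d$ annihilates $E_0$. Hence $b\mapsto P_0(b)$ is an immersion of $B$ into a Grassmannian.

We also need the periods over the vanishing cycle. For $g\in S_{m+id}$ with $i\le\ell/2$,
\begin{equation}\label{e:van}
\langle\omega_g,\delta\rangle=t^{(\ell-1)/2-i}\,u_g,\qquad u_g|_Z=c_i\,g(p_b),
\end{equation}
where $u_g$ is holomorphic on $B$, and $c_i$ is a nowhere vanishing function that does not depend on $g$. Indeed, take Morse coordinates with $f_b=\sum z_\alpha^2+t$, and write $g\Omega=h\,dz$. The integral of $h\,dz/df_b$ over the vanishing cycle of $\{f_b=y\}$ is $(y-t)^{n/2-1}$ times a holomorphic function. At $y=t$ this function is a fixed nonzero multiple of $h(0)$. Up to a constant, the left side of (\ref{e:van}) is the $q$-th derivative of the integral at $y=0$. The resulting factor $(n/2-1)\cdots(n/2-q)$ is nonzero for $i\le\ell/2$.

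From now on put $k=\lceil\ell/2\rceil$. Note that $k+1\le\ell-1$. Over $Z$, let $P_i^\circ\subset P_i$ be the preimage of $E_i^\circ$.

\begin{pr}\label{p:even}
Let $\ell=2k$, so that $V=H\oplus\C\delta$ and $\bV=H$. The flag $F_0\subset\dots\subset F_k$ extends holomorphically to the double cover $\widetilde B$ of $B$ given by $\tau^2=t$. Over $Z$,
$$F_i=F_iH=P_i\quad(i<k),\qquad F_k=P_k^\circ\oplus\C\delta.$$
At a point of $Z$, the derivative $\partial_\tau\omega_g$ is zero for $g\in S_{m+id}$ with $i<k-1$. For $i=k-1$, it is a fixed nonzero multiple of $g(p_b)\delta$.
\end{pr}

\begin{proof}
By (\ref{e:van}), we have $\omega_g=\bar\omega_g+\tau^{2k-1-2i}u_g\,\delta/\langle\delta,\delta\rangle$, and $\bar\omega_g$ is even in $\tau$. With Proposition~\ref{p:flag}, this proves all assertions for $i<k$. Then $F_k=F_{k-1}^\perp$ extends too, and it contains $\delta$ over $Z$.

Let $g\in S_{m+kd}$ and $a\in S_{m+id}$, $i<k$. From $\langle\omega_g,\omega_a\rangle=0$ we get
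$$\langle\bar\omega_g,\bar\omega_a\rangle=-t^{k-1-i}u_gu_a/\langle\delta,\delta\rangle.$$
This vanishes at $b\in Z$ if $g(p_b)=0$. So $P_k^\circ\oplus\C\delta\subset F_k$, and the two spaces have the same dimension.
\end{proof}

For a subbundle $\mathcal F$ of $\bV\otimes\mathcal O_Z$, let $\mathcal F^+$ be the span of its sections and their first derivatives along $Z$.

\begin{pr}\label{p:odd}
Let $\ell=2k-1$, so that $H$ is the kernel of $\lambda=\langle\,\cdot\,,\delta\rangle$ on $\bV$.

{\rm(i)} The linear forms $\lambda$ on $P_{k-1}$ and $\lambda/t$ on $P_{k-2}$ are holomorphic and nonzero at every point of $B$.

{\rm(ii)} Let $K\subset P_{k-2}$ be the kernel of $\lambda/t$, and let $K^\perp$ be its orthogonal in $H$. Then $P_k=K^\perp\oplus\C e$ for any section $e$ of $P_{k-1}$ with $\lambda(e)=1$.

{\rm(iii)} Over $Z$ we have $F_iH=P_i$ for $i\le k-2$, and
$$F_{k-1}H=P_{k-1}\cap H=P_{k-1}^\circ,\qquad K=(F_{k-3}H)^+,\qquad P_{k-1}^+\cap H=(F_{k-1}H)^+.$$
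\end{pr}

\begin{proof}
Part (i) follows from (\ref{e:van}). Away from $Z$, the space $F_k+\C\delta$ is the orthogonal of $F_{k-2}\cap\delta^\perp$. Hence its intersection with $\delta^\perp$ maps onto $K^\perp$, which proves (ii) there. Both sides of (ii) are subbundles, so they agree on $B$.

The class $\delta$ has type $(n/2-1,n/2-1)$ in the limit mixed Hodge structure, so it does not lie in the limit of $F_{k-1}=F^{n/2}$. The logarithm of the monodromy has image $\C\delta$. Therefore the limit of $F_i$ maps isomorphically onto $P_i$ for $i\le k-1$, and $F_iH=P_i\cap H$. By (\ref{e:van}), this is $P_i$ for $i\le k-2$ and $P_{k-1}^\circ$ for $i=k-1$.

The same formula gives $K=P_{k-2}^\circ$ over $Z$. By (\ref{e:gen}), this equals $P_{k-3}^+$; here we use $k\ge3$. Again by (\ref{e:gen}),
$$P_{k-1}^+=P_k^\circ=P_{k-1}+(P_{k-1}^\circ)^+.$$
Intersecting with $H$ gives the last equality.
\end{proof}

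\section{The extension class}\label{s:ext}

We now compare two one-nodal hypersurfaces $X$ and $X'$ of degree $d$ in $\pp^n$. All objects attached to $X'$ carry a prime, and slices are regarded as germs.

\begin{defn}\label{d:same}
We say that $X$ and $X'$ have the \emph{same nodal variation} if there are a biholomorphism of germs $\varphi:Z'\to Z$ and an isometry $\gamma:H'\to H$, defined over $\Q$, such that $\gamma(F_iH')=\varphi^*F_iH$ for all $i$.
\end{defn}

In this section $\ell=2k-1$. Then $P_{k-1}$ is not contained in $H$. It defines a normal function on $Z$ with values in $H/F_{k-1}H$, and we show that this function is determined by $H$. We use the descending argument of Green and Voisin for normal functions (see \cite{gr}).

\begin{lem}\label{l:nf}
Let $\mu:Z\to\bV$ be holomorphic, and suppose that its first derivatives lie in $P_i$, where $0\le i\le k$. Then $\mu$ is the sum of a constant and a section of $P_{i-1}$.
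\end{lem}

\begin{proof}
For $v\in(I/J)_d$, let $\phi(v)\in E_i$ be the class of $\partial_v\mu$. The equality of mixed derivatives, read in $P_{i+1}/P_i$, gives $v\phi(v')=v'\phi(v)$. Since $i+1\le\ell-1$, Proposition~\ref{p:sym} applies. Thus $\phi$ is multiplication by a unique, and hence holomorphic, section $g$ of $E_{i-1}$, where $E_{-1}=0$. Lift $-g$ to a section $w$ of $P_{i-1}$. The derivatives of $\mu-w$ lie in $P_{i-1}$, and we conclude by induction on $i$.
\end{proof}

\begin{pr}\label{p:ext}
If $X$ and $X'$ have the same nodal variation, then $\gamma$ extends to a linear isomorphism $\bV{}'\to\bV$ which carries $P_i'$ to $\varphi^*P_i$ over $Z'$ for all $i\le k$.
\end{pr}

\begin{proof}
Identify $Z'$ with $Z$ and $H'$ with $H$. Choose a section $e'$ of $P'_{k-1}$ with $\lambda'(e')=1$. Write $e'=e_0'+\nu$, where $e_0'$ is constant and $\nu$ takes values in $H$.

By Proposition~\ref{p:odd}(iii) for $X'$, the derivatives of $\nu$ lie in $(F_{k-1}H)^+$. By the same statement for $X$, this bundle is contained in $P_k$. Lemma~\ref{l:nf} gives $\nu=w-e_0$, with $e_0\in\bV$ constant and $w$ a section of $P_{k-1}$.

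Suppose that $e_0\in H$. Then $w$ is a section of $F_{k-1}H\subset P'_{k-1}$, and $e'-w=e_0'-e_0$ is a constant section of $P'_{k-1}$ outside $H$. Its class in $E'_{k-1}$ is nonzero and is annihilated by $I'_d$, which contradicts Lemma~\ref{l:depth}(i).

So $e_0'\mapsto e_0$ extends $\gamma$ to an isomorphism. It sends $e'$ to $w$, and hence $P'_{k-1}$ to $P_{k-1}$. By Proposition~\ref{p:odd}, it also matches the $P_i$ for $i\le k-2$, the bundles $K$, and therefore the bundles $P_k$.
\end{proof}

\section{From nodal to smooth hypersurfaces}\label{s:prop}

This section shows that the nodal variation determines the complex variation of Hodge structure on the whole slice. We argue order by order, as in the unfolding theorem of Hertling and Manin \cite{hm}. Their generation hypothesis fails here, because by (\ref{e:gen}) the tangent space of $Z$ only generates the hyperplanes $E_i^\circ$. Proposition~\ref{p:com} and the polarization take its place.

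Call a holomorphic flag $G_0\subset\dots\subset G_r$ in a fixed vector space $W$ \emph{horizontal} if the derivatives of sections of $G_i$ lie in $G_{i+1}$ for $i<r$. Put $G_{-1}=0$ and $G_{r+1}=W$. A tangent vector $v$ then induces maps $\theta_v:G_i/G_{i-1}\to G_{i+1}/G_i$ for $0\le i\le r$.

\begin{lem}\label{l:diff}
Let $G_\bullet$ and $G'_\bullet$ be horizontal flags over a germ with coordinates $(s,u)$, and suppose that they agree modulo $u^M$, $M\ge1$. Write $G'_i=(1+u^MA)G_i$, with $A$ a holomorphic family of endomorphisms of $W$. On $u=0$, the map $A$ induces maps
$$\eta_i:G_i/G_{i-1}\to G_{i+1}/G_i,\qquad 0\le i\le r,$$
which commute with $\theta_v$ for all $v$ tangent to $u=0$. The bundles $G_i$ and $G'_i$ agree modulo $u^{M+1}$ if and only if $\eta_i=0$.
\end{lem}

\begin{proof}
Let $i<r$, let $a$ be a section of $G_i$, and let $\partial$ be a coordinate field. Differentiating $(1+u^MA)a$ and using that both flags are horizontal, we get
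$$(1+u^MA)^{-1}\,\partial(u^MA)\,a\in G_{i+1}.$$
For $\partial=\partial_u$, divide by $u^{M-1}$ and put $u=0$. This gives $AG_i\subset G_{i+1}$, so the $\eta_i$ are defined. For $\partial=\partial_s$, divide by $u^M$ and put $u=0$. This gives $(\partial_sA)G_i\subset G_{i+1}$. Hence $\partial_s(Aa)\equiv A\,\partial_sa$ modulo $G_{i+1}$, which is the commutation relation. The last assertion is clear.
\end{proof}

We will apply the lemma with $G_\bullet$ pulled back by a map $\psi$. If we replace $\psi$ by $\psi+u^Mv(s)$ in local coordinates, then $\eta_i$ is replaced by $\eta_i-\theta_v$.

\begin{thm}\label{t:prop}
Suppose that $\ell\ge4$, and that $X$ and $X'$ have the same nodal variation.

{\rm(i)} If $\ell$ is even, then $\varphi$ extends to a biholomorphism $\psi:\widetilde B'\to\widetilde B$, and a constant rational isometry $V'\to V$ carries $F'_\bullet$ to $\psi^*F_\bullet$.

{\rm(ii)} If $\ell$ is odd, then $\varphi$ extends to a biholomorphism $\psi:B'\to B$. Over each simply connected open subset of $B'\setminus Z'$, a constant complex isometry $V'\to V$ carries $F'_\bullet$ to $\psi^*F_\bullet$.
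\end{thm}

\begin{proof}
(i) Extend $\gamma$ by $\delta'\mapsto\delta$. This is a rational isometry, and we use it to identify $V'$ with $V$. Put $u=\tau'$. We claim that for every $M\ge1$ there is a holomorphic extension $\psi$ of $\varphi$ such that
$$F'_i\equiv\psi^*F_i\pmod{u^M}\qquad(i\le k).$$
For $M=1$, any extension will do, by Proposition~\ref{p:even}.

Assume the claim for $M$, and apply Lemma~\ref{l:diff} with $r=k$. Over $Z$, the graded pieces of $F_\bullet$ are $E_0,\dots,E_{k-1}$ and $E_k^\circ\oplus\C\delta$. Write $\eta_{k-1}=\bar\eta+\mu\delta$, where $\bar\eta$ takes values in $E_k^\circ$ and $\mu$ is a linear form on $E_{k-1}$. For $v$ tangent to $Z$, the map $\theta_v$ kills $\delta$ and has no $\delta$-component. So the commutation relations show that $\mu$ vanishes on $I_dE_{k-2}=E_{k-1}^\circ$. Thus $\mu$ is a multiple of evaluation at the node.

Compose $\eta_k$ with the projection $V/F_k=H/P_k^\circ\to\bV/P_k$. By the commutation relations, the composite maps $E_k^\circ$ into $E_{k+1}\subset\bV/P_k$. Hence Proposition~\ref{p:com} applies. It shows that $\eta_0,\dots,\eta_{k-2},\bar\eta$ are multiplication by one element $g\in R_d$, which depends holomorphically on the point of $Z$. Since $\bar\eta$ takes values in $E_k^\circ$, the element $g$ vanishes at the node, so it is tangent to $Z$.

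By the last part of Proposition~\ref{p:even}, there is therefore a vector field $v=-g+c\,\partial_\tau$ along $Z$ with $\eta_i=\theta_v$ for all $i<k$. After we replace $\psi$ by $\psi+u^Mv$, the steps $i<k$ agree modulo $u^{M+1}$. So does the step $F_k=F_{k-1}^\perp$, and the claim follows.

The map $\Pi=(F_0,\dots,F_{k-1})$ from $\widetilde B$ to a flag variety is an immersion. Indeed, $F_0$ detects the directions tangent to $Z$, and the $\delta$-component on $F_{k-1}$ detects $\partial_\tau$. The same holds for $\Pi'$. By the claim, the equations of the submanifold $\Pi(\widetilde B)$ pull back under $\Pi'$ to functions divisible by every power of $u$, so they pull back to zero. Then $\Pi^{-1}\circ\Pi'$ is the required biholomorphism. The remaining steps of the Hodge filtrations agree by orthogonality.

(ii) Identify $\bV{}'$ with $\bV$ by Proposition~\ref{p:ext}. The forms $\lambda'$ and $\lambda$ are then proportional, and we rescale $\lambda'$ so that they are equal. Put $u=t'$. We claim that for every $M\ge1$ there is an extension $\psi$ of $\varphi$ with
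$$P'_i\equiv\psi^*P_i\pmod{u^M}\qquad(i\le k).$$
The case $M=1$ is Proposition~\ref{p:ext}. Assume the claim for $M$.

First apply Lemma~\ref{l:diff} and Proposition~\ref{p:com} with $r=k$. The tangent space of $B$ is all of $R_d$, so we can change $\psi$ by a multiple of $u^M$ and obtain
$$P'_i\equiv\psi^*P_i\pmod{u^{M+1}}\qquad(i\le k-1).$$
Next apply the same two statements with $r=k-1$ and with $M+1$ in place of $M$. A change of $\psi$ by a multiple of $u^{M+1}$ preserves the last congruences and gives
$$P'_{k-2}\equiv\psi^*P_{k-2}\pmod{u^{M+2}}.$$

Choose frames of these two bundles that are congruent modulo $u^{M+2}$. By Proposition~\ref{p:odd}(i), the values of $\lambda$ on the frames are row vectors $u\rho'$ and $(\psi^*t)\rho$, where $\rho'$ and $\rho$ vanish nowhere. These vectors are congruent modulo $u^{M+2}$. So $\psi^*t=\varepsilon u$ for a unit $\varepsilon$, and $\rho'\equiv\varepsilon\rho$ modulo $u^{M+1}$. Hence $K'\equiv\psi^*K$ modulo $u^{M+1}$. Now Proposition~\ref{p:odd}(ii) gives $P'_k\equiv\psi^*P_k$ modulo $u^{M+1}$, which proves the claim. Since $P_0$ defines an immersion, we obtain as in (i) a biholomorphism $\psi$ with $P'_i=\psi^*P_i$ for $i\le k$.

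It remains to pass from $\bV$ to $V$. Choose $e'\in V'$ with $\langle e',\delta'\rangle=1$, and choose $e\in V$ with the same image in $\bV$. Identify $H'$ and $H$ with the orthogonals of $\{e',\delta'\}$ and $\{e,\delta\}$. Extend $\gamma$ by $e'\mapsto e$ and $\delta'\mapsto\delta/\langle e,\delta\rangle$. This is an isometry which induces the given map on $\bV$, and we use it to identify $V'$ with $V$.

We work over a simply connected open subset of $B'\setminus Z'$ and omit $\psi^*$. The Lagrangian subspaces $F_{k-1}$ and $F'_{k-1}$ have the same image in $\bV$. Neither lies in $\delta^\perp$, so neither contains $\delta$. Both contain $(F_{k-1}+\C\delta)^\perp$ as a hyperplane. Therefore $F'_{k-1}=T_cF_{k-1}$ for a unique holomorphic function $c$, where
$$T_c(x)=x+c\langle x,\delta\rangle\delta.$$
The projection to $\bV$ is injective on $F'_{k-1}$, so $F'_i=T_cF_i$ for all $i\le k-1$.

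Take a local section $a$ of $F_{k-2}$ with $\langle a,\delta\rangle\ne0$. Both $\partial(T_ca)$ and $T_c\,\partial a$ lie in $F'_{k-1}$, and their difference is $(\partial c)\langle a,\delta\rangle\delta$. So $c$ is constant. The isometry $T_{-c}$ carries $F'_i$ to $F_i$ for $i\le k-1$, and hence for all $i$.
\end{proof}

\section{The Torelli theorem}\label{s:tor}

Here we apply Theorem~\ref{t:prop} to reduce the nodal Torelli problem to the smooth one. We use the rational form of the latter, as in \cite{v}.

\begin{defn}
The pair $(n,d)$ has \emph{property} (T) if the following holds for a very general smooth hypersurface $Y$ of degree $d$ in $\pp^n$. Every smooth hypersurface $Y'$ of degree $d$ in $\pp^n$ for which $H^{n-1}_{\rm prim}(Y',\Q)$ and $H^{n-1}_{\rm prim}(Y,\Q)$ are isomorphic Hodge structures is isomorphic to $Y$.
\end{defn}

\begin{thm}[\cite{do,cog,v}]\label{t:smooth}
All but finitely many pairs $(n,d)$ with $n,d\ge3$ have property {\rm(T)}.
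\end{thm}

The isometry in Theorem~\ref{t:prop}(ii) is only defined over $\C$. To recover the rational structure we use the Ax--Schanuel theorem.

\begin{thm}[Bakker--Tsimerman \cite{bt}]\label{t:as}
Consider a polarized integral variation of Hodge structure on a smooth connected algebraic variety $Y$. Let $D$ be the weak Mumford--Tate domain of its connected algebraic monodromy group, $\check D$ the compact dual, and $W\subset Y\times\check D$ the graph of the multivalued period map. Let $A\subset Y\times\check D$ be an algebraic subvariety, and let $U$ be an irreducible analytic component of $A\cap W$. If
$$\operatorname{codim}U<\operatorname{codim}A+\operatorname{codim}W,$$
then the projection of $U$ to $Y$ lies in a proper weak Mumford--Tate subvariety. In particular, it lies in an algebraic subvariety with strictly smaller connected algebraic monodromy group.
\end{thm}

\begin{lem}\label{l:rat}
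In Theorem~\ref{t:prop}{\rm(ii)}, the hypersurfaces $X'_{b}$ and $X_{\psi(b)}$ have isomorphic primitive rational Hodge structures for all $b\in B'\setminus Z'$.
\end{lem}

\begin{proof}
Let $\mathcal U\subset S_d$ be the set of smooth forms. Its monodromy group is Zariski dense in ${\rm Sp}(V)$ \cite[\S5]{de}. Let $D_0$ be the period domain. Apply Theorem~\ref{t:as} to $Y=\mathcal U\times\mathcal U$ and $D=D_0\times D_0$. Take for $A$ the product of $Y$ with the graph in $\check D_0\times\check D_0$ of the isometry given by Theorem~\ref{t:prop}(ii) near $b$.

The ${\rm GL}_{n+1}\times{\rm GL}_{n+1}$-translates of the graph of $\psi$ sweep out a germ of codimension $\dim B$ in $Y$, and this germ lifts to $A\cap W$. The period map of $B\setminus Z$ is a horizontal immersion, and the horizontal distribution is not the whole tangent bundle of $D_0$. So $\dim B<\dim D_0=\operatorname{codim}A$, and the inequality of Theorem~\ref{t:as} holds.

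Hence the germ lies in an irreducible subvariety $Y_1$ whose connected algebraic monodromy group is a proper subgroup of ${\rm Sp}(V')\times{\rm Sp}(V)$. The variety $Y_1$ dominates both factors of $Y$, so this group surjects onto both symplectic groups. By Goursat's lemma, its Lie algebra is the graph of an isomorphism. The symplectic Lie algebra has no outer automorphisms, so the invariants of the group in $\Hom(V',V)$ form a rational line, spanned by an isomorphism. Apply the theorem of the fixed part \cite{s} on a finite \'etale cover of a resolution of $Y_1$. It shows that this line has type $(0,0)$ at every point.
\end{proof}

To return from smooth to nodal hypersurfaces we need stability. This is known (see \cite{p}), and the proof for one node is short.

\begin{lem}\label{l:stab}
A one-nodal hypersurface with $n,d\ge3$ is stable in the sense of geometric invariant theory.
\end{lem}

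\begin{proof}
Otherwise there are coordinates and weights $w_0\le\dots\le w_n$, with sum zero and $w_0<0$, such that all monomials of $f$ have weight $\ge0$.

Suppose that $(d-1)w_i+w_{n-i}<0$ for some $i$. Then $f_0,\dots,f_{n-i}$ vanish on the subspace $\pp^i$ given by $x_{i+1}=\dots=x_n=0$. On this subspace the singular scheme is cut out by $i$ forms of degree $d-1\ge2$. The singular scheme is one reduced point, so $i=0$ and the node is $(1,0,\dots,0)$. Its Hessian determinant is nonzero, so $f$ contains the monomials $x_0^{d-2}x_jx_{\pi(j)}$ for some permutation $\pi$ of $\{1,\dots,n\}$. Their weights add up to $(n(d-2)-2)w_0<0$, a contradiction.

Thus all the numbers $(d-1)w_i+w_{n-i}$ are nonnegative. Their sum is zero, so they all vanish. Since $d\ge3$, this forces all $w_i=0$.
\end{proof}

\begin{thm}\label{t:red}
Suppose that $(n,d)$ has level $\ell\ge4$ and property {\rm(T)}. Let $X$ and $X'$ be one-nodal hypersurfaces of degree $d$ in $\pp^n$.

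{\rm(i)} If $X$ and $X'$ have the same nodal variation, then they are projectively equivalent.

{\rm(ii)} If $X$ is very general and there is a Hodge isometry
$$IH^{n-1}_{\rm prim}(X',\Q)\cong IH^{n-1}_{\rm prim}(X,\Q),$$
then $X$ and $X'$ are projectively equivalent.
\end{thm}

\begin{proof}
(i) By Theorem~\ref{t:prop} and Lemma~\ref{l:rat}, the smooth hypersurfaces that correspond under $\psi$ have isomorphic primitive rational Hodge structures. The smooth forms for which the conclusion of (T) holds make up a ${\rm GL}_{n+1}$-invariant set of full measure, so they are dense in the slice $B$. Hence $X'_b$ and $X_{\psi(b)}$ are isomorphic for a dense set of $b$. Since $n\ge5$, they are then projectively equivalent. By continuity and Lemma~\ref{l:stab}, $X$ and $X'$ define the same point of the GIT quotient. Both are stable, so they lie in one orbit.

(ii) Choose countably many slices whose nodal divisors meet every orbit of one-nodal forms, and on which the period map of $H$ is an embedding. This is possible because $F_0H=P_0$ defines an immersion.

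Fix two of these divisors $Z,Z'$ and a rational isometry $\gamma:H'\to H$. The period images of $Z$ and $Z'$, identified by $\gamma$, are locally closed submanifolds of the same dimension. The points of their intersection at which the two germs differ form a set of measure zero in $Z$. There are only countably many triples $(Z,Z',\gamma)$. So for $X$ outside a set of measure zero, any $X'$ as in (ii) has the same nodal variation as $X$, and (i) applies.

By \cite{cdk}, the pairs of one-nodal forms that admit a rational Hodge isometry form a countable union of algebraic subvarieties. Therefore the forms for which the conclusion of (ii) fails make up a countable union of constructible sets. Each has measure zero, so each lies in a proper subvariety.
\end{proof}

We can now drop the assumption on the level.

\begin{thm}\label{t:main}
For all but finitely many pairs $(n,d)$ with $n,d\ge3$, a very general one-nodal hypersurface of degree $d$ in $\pp^n$ is determined, up to projective equivalence and among all one-nodal hypersurfaces of that degree, by the polarized rational Hodge structure on its primitive intersection cohomology. In particular, this holds for one-nodal Calabi--Yau hypersurfaces of all sufficiently large dimensions.
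\end{thm}

\begin{proof}
Outside the series (\ref{e:series}) and the four pairs $(3,3)$, $(4,3)$, $(4,4)$, $(6,3)$, this is \cite[Theorem~1.2 and Remark~1.3]{kt}. In the first series, $\ell=(n+1)(d-2)/d$. In the second, $\ell=(n-1)/2$. Thus $\ell\ge4$ in both series, except for
\begin{equation}\label{e:low}
(n,d)=(3,4),\ (4,5),\ (5,3),\ (8,3),\ (5,4).
\end{equation}
Theorems~\ref{t:smooth} and~\ref{t:red} cover all but finitely many of the remaining pairs.
\end{proof}

\begin{rem}
The only inexplicit exceptions in Theorem~\ref{t:main} are those of Theorem~\ref{t:smooth}. Any further case of (T) in level at least four gives the corresponding nodal case, by Theorem~\ref{t:red}. Our argument says nothing about the pairs (\ref{e:low}).
\end{rem}

\end{document}
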